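\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\demo}[1]{\par\smallskip\noindent{\bf #1:} }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\cc}{\mathbb C}
\newcommand{\Bbar}{\overline B}
\newcommand{\wbar}{\overline w}
\newcommand{\M}{\mathcal M}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\p}{\varphi}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\title{Zero sets of smooth holomorphic functions on the boundary
of the unit ball of $\cc^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Carleson's theorem on boundary zero sets to the unit ball of
$\cc^n$. A closed subset $E$ of the sphere is the zero set of a
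holomorphic function of any prescribed finite smoothness if and only if
$\log(1/\operatorname{dist}(\cdot,E))$ is integrable for every measure
representing the origin. It is the zero set of a function in $A^\infty$
if and only if the integrability is uniform. Unlike in the disk, these
conditions are different: we find a countable set which is a zero set
for every finite order of smoothness and a set of uniqueness for
$A^\infty$. We also show that zero sets in the closed ball do not depend
on the order of smoothness, as long as it is finite.
\end{abstract}

\section{Introduction}
This paper is about the closed subsets of the sphere on which a
holomorphic function, smooth up to the boundary, can vanish without
vanishing anywhere else.

For $n=1$ the answer is classical. Carleson (\cite{Car}) proved that a
closed subset $E$ of the circle is the zero set of a function in the
H\"older class $A^\alpha$ exactly when
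\begin{equation}\label{carleson}
\int_0^{2\pi}\log\frac1{\operatorname{dist}(e^{i\theta},E)}\,d\theta<\infty .
\end{equation}
Taylor and Williams (\cite{TW}), Novinger (\cite{Nov}) and Korenblum
(\cite{Kor}) showed that the same condition gives a function in
$A^\infty$. In the disk, therefore, the order of smoothness plays no
role.

For $n>1$, the boundary zero sets of the ball algebra are the sets that
are null for all the measures representing the origin
(\cite{Rud}, theorem 10.1.2). For smooth functions the known results are
sufficient conditions, of two kinds. The first kind asks that $E$ be
small: Chollet (\cite{Cho}) and Chaumat and Chollet (\cite{CC}) gave
conditions on its covering numbers. The second kind asks that $E$ lie on
a suitable manifold; see Nagel (\cite{Nag}), Hakim and Sibony (\cite{HS})
and Bruna and Ortega (\cite{BO}). These results are still the ones used
in the study of cyclic functions (see \cite{Tor}), and recent work
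concerns the boundary zeros of polynomials (\cite{VWZ}). To our
knowledge no necessary and sufficient condition was known for any smooth
class, nor was it known whether the answer depends on the class.

\smallskip

We give necessary and sufficient conditions for all the classes
$A^\alpha$, $0<\alpha\le\infty$. They are stated in terms of representing
measures, as for the ball algebra, and for $n=1$ they reduce to
(\ref{carleson}). It turns out that there are exactly two families of
boundary zero sets, one for finite smoothness and a smaller one for
$A^\infty$.

The method comes from Gudayol's work on interpolation sets (\cite{Gud}).
There the main tool is a holomorphic distance function for $E$. Its
existence is assumed, and in the examples it is obtained from a potential
with positive real part, following Chaumat and Chollet. A smooth function
with the right behaviour near $E$ is then made holomorphic by means of a
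weighted integral kernel. We combine these two steps to construct a
one-sided distance function for every set that can have one. The
potential is replaced by a function with positive real part given by the
Hahn--Banach theorem. This function need not have any regularity at the
boundary, so we dilate it by an amount that depends on the distance to
$E$, and correct the result with a weighted Bergman kernel. Positivity is
what allows us to absorb the error.

\section{Definitions and statement of results}

\subsection*{The Carleson integral of a set}
From now on $n\ge2$, $B$ is the unit ball of $\cc^n$, $S=\pa B$, and
$z\wbar=\sum z_j\wbar_j$. We write $a\lesssim b$ if $a\le Cb$ for a
constant $C$, and $a\approx b$ if also $b\lesssim a$. For $z\in\Bbar$ and
$0\le t\le1$ we put
$$z^t=(1-t)z .$$

Let $A(B)$ be the ball algebra. For $0<\alpha\le\infty$, let $A^\alpha$
be the space of holomorphic functions on $B$ that belong to
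$C^\alpha(\Bbar)$. For $f\in A(B)$ let $Z(f)=\{z\in\Bbar:\,f(z)=0\}$. A
set is a {\em zero set} for $A^\alpha$ if it equals $Z(f)$ for some
$f\in A^\alpha$. It is a {\em set of uniqueness} for $A^\alpha$ if the
only function of $A^\alpha$ vanishing on it is $0$.

Given a nonempty closed set $E\subset S$, we write
$$d(z)=\tfrac12\operatorname{dist}(z,E),\qquad z\in\Bbar,$$
for the Euclidean distance. Thus $0\le d\le1$ and $1-|z|\le2d(z)$. We have
\begin{equation}\label{metric}
|z-w|^2\le2|1-z\wbar|\quad(z,w\in\Bbar),\qquad
|1-\z\overline\xi|\le|\z-\xi|\quad(\z,\xi\in S),
\end{equation}
so the theorems below are unchanged if the non-isotropic distance is used
instead.

Let $\M$ be the set of probability measures $\nu$ on $S$ such that
$\int h\,d\nu=h(0)$ for all $h\in A(B)$. It is convex and weak$^*$
compact. The {\em Carleson integral} of $E$ is
$$I_E(\nu)=\int_S\log\frac1{d(\z)}\,d\nu(\z)\in[0,\infty],\qquad\nu\in\M .$$

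We will use two simple properties of $\nu\in\M$. If $u\ge0$ is
pluriharmonic in $B$, then $\int u(\z^t)\,d\nu(\z)=u(0)$ for $t>0$, and by
Fatou's lemma
\begin{equation}\label{fatou}
\int_S\liminf_{t\to0}u(\z^t)\,d\nu(\z)\le u(0).
\end{equation}
Integrating the real part of $(1+t-z\overline\xi)^{-1}$ we get, for
$\xi\in S$ and $t>0$,
\begin{equation}\label{balls}
\nu(\{\z:\,|1-\z\overline\xi|\le t\})\le4t .
\end{equation}

\subsection*{The characterization theorems}

\begin{theorem}\label{finite}
For a nonempty closed set $E\subset S$ the following are equivalent:
\begin{enumerate}
\item[{\bf (a)}] $E$ is a zero set for $A^\alpha$ for some $\alpha>0$;
\item[{\bf (b)}] $E$ is a zero set for $A^\alpha$ for every $\alpha<\infty$;
\item[{\bf (c)}] $I_E(\nu)<\infty$ for every $\nu\in\M$;
\item[{\bf (d)}] $I_E$ is bounded on $\M$;
\item[{\bf (e)}] $\log(1/d)$ has a pluriharmonic majorant in $B$.
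\end{enumerate}
\end{theorem}

\begin{theorem}\label{infinite}
For a nonempty closed set $E\subset S$ the following are equivalent:
\begin{enumerate}
\item[{\bf (a)}] $E$ is a zero set for $A^\infty$;
\item[{\bf (b)}] $E=Z(f)$ for some $f\in A^\infty$ all of whose
derivatives vanish on $E$;
\item[{\bf (c)}] $I_E$ is finite and weak$^*$ continuous on $\M$;
\item[{\bf (d)}] $\displaystyle\lim_{m\to\infty}\ \sup_{\nu\in\M}
\int_S\Big(\log\frac1d-m\Big)^+d\nu=0$.
\end{enumerate}
\end{theorem}

\demo{Remarks}
In the disk $\M$ has a single element, so both theorems give condition
(\ref{carleson}). Theorem \ref{finite} also describes the boundary zero
sets of any space lying between two classes $A^\alpha$ with $\alpha$
finite, for instance the Hardy--Sobolev spaces $H^p_\beta$ with
$\beta>n/p$.

Conditions {\bf (d)} are preserved when we pass to closed subsets and to
finite unions. By compactness we obtain:

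\begin{corollary}
Let $0<\alpha\le\infty$. Every closed subset of a zero set $E\subset S$
for $A^\alpha$ is a zero set for $A^\alpha$. A closed set $E\subset S$ is
a zero set for $A^\alpha$ if each of its points has a closed
neighbourhood in $E$ which is one.
\end{corollary}

\subsection*{Dependence on the smoothness}
The two theorems describe different families of sets.

\begin{theorem}\label{example}
There is a countable closed set $E\subset S$ which is a zero set for
$A^\alpha$ for every $\alpha<\infty$, and a set of uniqueness for
$A^\infty$.
\end{theorem}

For functions that also vanish inside the ball we have no description of
the zero sets. We can show, however, that all finite orders of smoothness
give the same ones.

\begin{theorem}\label{inside}
Let $\alpha>0$ and $f\in A^\alpha$, $f\not\equiv0$. There is $G\in A(B)$
such that, for each $m<\infty$, we have $(fe^G)^k\in A^m$ for all large
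integers $k$. Hence the zero sets and the sets of uniqueness in $\Bbar$
are the same for all the classes $A^\alpha$, $0<\alpha<\infty$.
\end{theorem}

\subsection*{Examples}

\paragraph*{The Chaumat--Chollet condition:}
Let $N(t)$ be the least number of non-isotropic balls of radius $t$ that
cover $E$. By (\ref{metric}) and (\ref{balls}),
$\nu(\{d\le t\})\lesssim tN(t)$, so
$$\int_S\Big(\log\frac1d-m\Big)^+d\nu
=\int_0^{e^{-m}}\nu(\{d<t\})\,\frac{dt}t\lesssim\int_0^{e^{-m}}N(t)\,dt .$$
Thus $\int_0^1N(t)\,dt<\infty$ implies that $E$ is a zero set for
$A^\infty$. For the ball, this is the sufficient condition of \cite{CC}.

\paragraph*{Covering numbers and slices are not enough:}
In $\cc^3$, the circle $\{(\la,0,0):|\la|=1\}$ and the real sphere
$Z(1-z_1^2-z_2^2-z_3^2)$ both have $N(t)\approx1/t$. The second is a zero
set. The first is not, since it carries a measure of $\M$.

In $\cc^2$, the curve $E=\{(\la,\la^2)/\sqrt2:\,|\la|=1\}$ also carries a
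measure of $\M$, so it is not a zero set. But
$|\sqrt2z_1^2-z_2|\lesssim d(z)$, and the mean of
$\log|\sqrt2z_1^2-z_2|$ on the circle $\{e^{i\theta}\z\}$ is
$\log\max(\sqrt2|\z_1|^2,|\z_2|)$. Hence (\ref{carleson}) holds uniformly
on all the slices through the origin.

\paragraph*{The set in theorem \ref{example}:}
Let $\ell_j=2^{-j}$, $\de_j=\exp(-2^j)$, and
$$\xi_j=\Big(1-\ell_j,\sqrt{2\ell_j-\ell_j^2},0,\dots,0\Big)\in S .$$
Take a sequence $(a_j)$ in $B$ in which every point of a countable dense
set occurs infinitely often. Let $\gamma_j$ be a complex affine map of the
unit disk onto the section of $B$ by the complex line through $a_j$ and
$\xi_j$, with $\gamma_j(1)=\xi_j$. Put
$$E_j=\{\gamma_j(e^{im\de_j}):\,m\in\mathbb Z,\ |m|\de_j\le\ell_j/4\},
\qquad E=\{(1,0,\dots,0)\}\cup\bigcup_{j\ge1}E_j .$$
The set $E_j$ has at most $C/\de_j$ points, all within $\ell_j/4$ of
$\xi_j$. Thus $E$ is closed and countable.

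We check {\bf (d)} of theorem \ref{finite}. Let $\z\in S$ and let $\xi$ be
a point of $E$ nearest to it. There are three cases.
\begin{itemize}
\item Either $\xi=(1,0,\dots,0)$, or $\xi\in E_j$ and
$|\z-\xi|\ge\ell_j/4$. Then $|1-\z_1|\le6|\z-\xi|$, so
$\log(1/d(\z))\le\log(12/|1-\z_1|)$.
\item $\xi\in E_j$ and $\de_j^2\le|\z-\xi|<\ell_j/4$. Then
$|1-\z_1-\ell_j|\le\ell_j/2$, so
$\log(1/d(\z))\lesssim1/\ell_j\lesssim\Re\,(1-\z_1)^{-1}$.
\item $\xi\in E_j$ and $|\z-\xi|<\de_j^2$.
\end{itemize}
By (\ref{fatou}), the first two cases make a bounded contribution to
$I_E(\nu)$. By (\ref{balls}), the third contributes at most
$C\sum_j\de_j^{-1}\de_j^2\log(1/\de_j)<\infty$.

Now let $f\in A^\infty$ vanish on $E$, with $|f|\le1$, and fix $k$. The
functions $\theta\mapsto f(\gamma_j(e^{i\theta}))$ have uniformly bounded
$k$-th derivatives and vanish on a progression of step $\de_j$. The
remainder formula for Lagrange interpolation, applied to their real and
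imaginary parts, gives
$$|f(\gamma_j(e^{i\theta}))|\le C_k\de_j^k
\qquad\text{for }|\theta|\le\ell_j/8\text{ and $j$ large.}$$
Let $a$ belong to our dense set and let $a_j=a$. Since
$|\gamma_j^{-1}(a)|\le|a|$, this arc has harmonic measure at least
$c_a\ell_j$ at $\gamma_j^{-1}(a)$, with $c_a>0$ depending only on $a$.
Therefore, for large $j$ with $a_j=a$,
$$\log|f(a)|\le c_a\ell_j\,(\log C_k-k/\ell_j).$$
Letting $j\to\infty$ we get $\log|f(a)|\le-c_ak$. As $k$ is arbitrary,
$f(a)=0$, and so $f\equiv0$. \qed

\section{Technical lemmas}
We will work with the weighted Bergman projection
$$Pg(z)=\int_BK(z,w)g(w)\,dV(w),\qquad
K(z,w)=c_n\frac{(1-|w|^2)^2}{(1-z\wbar)^{n+3}} .$$
It reproduces bounded holomorphic functions (\cite{Rud}, section 7.1). By
dilation and dominated convergence, it also reproduces holomorphic
functions with $|g(w)|\lesssim(1-|w|)^{-2}$. Proposition 1.4.10 in
\cite{Rud} says that, for $b>-1$,
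\begin{equation}\label{FR}
\int_B\frac{(1-|w|^2)^b}{|1-z\wbar|^{n+1+b+c}}\,dV(w)\lesssim
\begin{cases}1,&c<0,\\(1-|z|)^{-c},&c>0.\end{cases}
\end{equation}
Recall also that $V(\{w\in B:\,|1-z\wbar|\le s\})\lesssim s^{n+1}$ for
$z\in\Bbar$.

\begin{lemma}\label{harnack}
Let $H$ be holomorphic in $B$, with $u=\Re H>0$. For $a,w\in B$,
\begin{equation}\label{har}
u(w)\le\frac{4|1-a\wbar|^2}{(1-|a|^2)(1-|w|^2)}\,u(a),\qquad
|\nabla H(w)|\le\frac{2u(w)}{1-|w|}.
\end{equation}
In particular $|\nabla H(w)|\lesssim u(0)(1-|w|)^{-2}$. If $z,w\in\Bbar$,
$s,t\in(0,1]$, $s\approx t$ and $|z-w|\lesssim t$, then
$u(z^s)\approx u(w^t)$, with constants independent of $H$.
\end{lemma}

\demo{Proof}
Let $\phi_a$ be the involution of $B$ that exchanges $0$ and $a$.
Harnack's inequality on a disk through the origin, applied to
$u\circ\phi_a$, gives $u(w)\le4u(a)/(1-|\phi_a(w)|^2)$. This is the first
bound. The second is Schwarz's lemma on disks of centre $w$ and radius
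$1-|w|$. The points $z^s$ and $w^t$ are at distance $\lesssim t$ from each
other and at distance $\gtrsim t$ from $S$. Hence the first factor in
(\ref{har}) is bounded for them, in either order. \qed

The next lemma uses the usual duality for representing measures
(see \cite{Gam}, chapter II).

\begin{lemma}\label{majorant}
Let $\omega:[0,\infty)\to[0,\infty]$ be continuous and nonincreasing, with
$\sup_{\nu\in\M}\int\omega(d)\,d\nu<\infty$. Then there is a pluriharmonic
function $v>0$ in $B$ such that $v(z)\ge\omega(2\sqrt{d(z)})$.
\end{lemma}

\demo{Proof}
For a real $\p\in C(S)$ let
$$p(\p)=\inf\{\Re h(0):\,h\in A(B),\ \Re h\ge\p\text{ on }S\}.$$
This functional is sublinear, so for each $\p$ there is a linear
functional below $p$ that equals $p$ at $\p$. Such a functional is
positive and sends $\Re h$ to $\Re h(0)$, so it is a measure of $\M$.
Hence there are $h_j\in A(B)$ with $\Re h_j\ge\min(\omega(d),j)$ on $S$
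and with $\Re h_j(0)$ bounded.

Given $z\in B$, take a unit vector $x$ orthogonal to $z$. The circle
$z+\sqrt{1-|z|^2}\,e^{i\theta}x$ lies in $S$, and on it
$d\le2\sqrt{d(z)}$. By the mean value property,
$$\Re h_j(z)\ge\min\big(\omega(2\sqrt{d(z)}),\,j\big).$$
By Harnack's theorem a subsequence of $\Re h_j$ converges locally
uniformly. We let $v$ be the limit plus $1$. \qed

It is classical that, for a polynomial $Q$ without zeros in the unit disk
$D$, the real part of $\la Q'/Q$ is bounded above in $D$. We will need a
local version of this for smooth functions.

\begin{lemma}\label{disk}
Let $\mathcal F$ be a family of holomorphic functions without zeros in
$D$, whose derivatives of each order are uniformly bounded. Let $L\ge1$
and $M\ge2$ be integers, and $L'=L(M+1)+1$. There are $r_0,C>0$ with the
following property. Let $\p\in\mathcal F$, $0<r<r_0$, $t=r^M$, and assume
that $|\p|\ge r^L$ at some point of
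$\Delta=\{\la\in\overline D:\,|\la-1|\le r\}$. Then for $x=1-y$, with
$t\le y\le r/4$,
$$|\p(x)|\ge r^{L'},\qquad\Big|\frac{\p'(x)}{\p(x)}\Big|\le\frac Cy,
\qquad\Re\frac{x\p'(x)}{\p(x)}\le\frac Cr .$$
If moreover $\p(1)=0$, the last bound can be replaced by $C/r-x/y$.
\end{lemma}

\demo{Proof}
Let $k=L'+M$ and let $Q$ be the Taylor polynomial of order $k$ of $\p$ at
$1$. On $\Delta$ we have $|\p-Q|+|\p'-Q'|\lesssim r^k$, and the
derivatives of $Q$ are uniformly bounded. For small $r$ there is
$\la_0\in\Delta$ with $|Q(\la_0)|\ge r^L/2$. Expand $Q(\la_0)$ about any
$\la\in\Delta$. The terms of order greater than $L$ are $O(r^{L+1})$, so
$$\max_{j\le L}|Q^{(j)}(\la)|\gtrsim r^L .$$
Put $\sigma=t/(10k)$. If $\la$ is at distance at least $\sigma$ from the
roots $\la_i$ of $Q$, then $|Q^{(j)}(\la)/Q(\la)|\le(k/\sigma)^j$.
Therefore
\begin{equation}\label{lower}
|Q(\la)|\gtrsim r^Lt^L=r^{L'-1}\qquad\text{if }\la\in\Delta,\
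\min_i|\la-\la_i|\ge\sigma .
\end{equation}

We claim that each root satisfies $|\la_i|>1-t/2$ or $|\la_i-1|>r/2$.
Suppose one of them does not. As $2k\sigma<t/2$, there is a circle centred
at it, of radius less than $t/2$, which stays at distance at least
$\sigma$ from all the roots. The closed disk it bounds lies in
$D\cap\Delta$. By (\ref{lower}) and Rouch\'e's theorem, $\p$ has a zero in
that disk if $r$ is small, which is a contradiction.

It follows that $|x-\la_i|\ge y/2$ for all $i$. So (\ref{lower}) applies
at $x$ and gives $|\p(x)|\ge r^{L'}$ for small $r$. Moreover
$$\frac{\p'(x)}{\p(x)}-\sum_i\frac1{x-\la_i}
=\frac{(\p'-Q')-(Q'/Q)(\p-Q)}{\p}(x)=O(r^{k-M-L'})=O(1).$$
This gives the second bound. If $|\la_i|>1-t/2$, then $|\la_i|>x$ and so
$\Re\frac x{x-\la_i}\le\frac12$. For the other roots $|x-\la_i|\ge r/4$.
This gives the third bound. Finally, if $\p(1)=0$ then $1$ is a root of
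$Q$, and its term $x/(x-1)$ equals $-x/y$. \qed

\section{The distance function}
The following proposition replaces an arbitrary positive pluriharmonic
function by one that is smooth off $E$ and still large near $E$. When $v$
majorizes $\log(1/d)$, the function $e^{-G}$ is the one-sided distance
function mentioned in the introduction.

\begin{proposition}\label{regular}
Let $v>0$ be pluriharmonic in $B$. There is a holomorphic function $G$ in
$B$, which extends continuously to $\Bbar\setminus E$ together with all
its derivatives, such that for $z\in B$ and $\tau=d(z)^4$,
$$\Re G(z)\ge v(z^\tau)-C,\qquad
|\pa^\beta G(z)|\le C_\beta\,d(z)^{-4(n+3+|\beta|)} .$$
\end{proposition}

\demo{Proof}
Let $H$ be holomorphic in $B$, with $u=\Re H>0$ and $H(0)$ real. We will
choose $u$ at the end. Let $\eta(x)=\min(1,(2-x)^+)$ and
$$\chi_t(w)=\eta\big(d(w)\,t^{-1/4}\big),\qquad0<t\le1 .$$
This function is nondecreasing in $t$, has Lipschitz constant at most
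$t^{-1/4}$ in $w$, and $\chi_1\equiv1$. We define
\begin{align*}
G_0(z)&=H(0)+\int_0^1\sum_jz_j\,\chi_t(z)\,\pa_jH(z^t)\,dt,\\
G(z)&=H(0)+\int_0^1\sum_jz_j\,P(\chi_t\,\pa_jH)(z^t)\,dt .
\end{align*}
By lemma \ref{harnack}, $\int(1-|w|)^2|\nabla H|\,dV<\infty$, so $G$ is
holomorphic in $B$.

For $z\in\Bbar$, $w\in B$ and $t\in(0,1]$, write
$s=\frac12|1-z^t\wbar|\in(0,1]$. Then $t\le2s$, and by (\ref{metric})
$|z-w|\le t+2\sqrt s\le4\sqrt s$. If $\chi_t(z)\ne0$ or $\chi_t(w)\ne0$,
then $d(z)\le2t^{1/4}+2\sqrt s\lesssim s^{1/4}$. That is,
\begin{equation}\label{far}
\chi_t(z)\ne0\ \text{ or }\ \chi_t(w)\ne0\quad\Longrightarrow\quad
s\gtrsim\tau .
\end{equation}
So the denominator of $K(z^t,w)$ is $\gtrsim\tau^{n+3}$ in modulus wherever
the integrand in $G$ is not zero. Differentiating under the integral sign,
we get the bounds for $\pa^\beta G$ and the continuous extensions to
$\Bbar\setminus E$.

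\smallskip

Next we bound $\Re G$ from below at $z\in B$. As
$\sum z_j\pa_jH(z^t)=-\frac d{dt}H(z^t)$, an integration by parts gives
$$G_0(z)=\int_0^1H(z^t)\,d_t\chi_t(z).$$
Here $d_t\chi_t(z)$ is a probability measure carried by $[\tau/16,\tau]$.
By lemma \ref{harnack} there is $c_1=c_1(n)>0$ such that
\begin{equation}\label{main}
\Re G_0(z)\ge c_1u(z^\tau).
\end{equation}
Since $P$ reproduces $\pa_jH$,
$$|G(z)-G_0(z)|\lesssim\int_0^1\!\!\int_B|K(z^t,w)|\,
|\chi_t(w)-\chi_t(z)|\,|\nabla H(w)|\,dV(w)\,dt .$$
We have $|1-z^s\wbar|\le2s+|s-t|\le3s$ and $1-|z^s|^2\ge s$. Thus
(\ref{har}), with $a=z^s$, gives
$$|\nabla H(w)|\lesssim\frac{s\,u(z^s)}{(1-|w|)^2},\qquad
|K(z^t,w)|\,|\nabla H(w)|\lesssim s^{-n-2}u(z^s).$$
Also $|\chi_t(w)-\chi_t(z)|\lesssim s^{1/2}t^{-1/4}$.

We split the integral into the regions $2^{-k-1}<s\le2^{-k}$, $k\ge0$. By
(\ref{far}), only those with $2^{-k}\gtrsim\tau$ contribute. In such a
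region $t\le2^{1-k}$, and for each $t$ the points $w$ fill a volume
$\lesssim2^{-k(n+1)}$. By lemma \ref{harnack},
$u(z^s)\approx u((1-2^{-k})z^\tau)$ there. As
$$2^{-k(n+1)}\,2^{k(n+2)}\,2^{-k/2}\int_0^{2^{1-k}}t^{-1/4}dt
\approx2^{-k/4},$$
we obtain, with $C_1=C_1(n)$,
\begin{equation}\label{error}
|G(z)-G_0(z)|\le C_1\sum_{k\ge0}2^{-k/4}\,u\big((1-2^{-k})z^\tau\big).
\end{equation}

To absorb this error we use Rubio de Francia's iteration (\cite{RdF}).
Choose $k_0$ so that $\sum_{k\ge k_0}2^{-k/4}\le c_1/(4C_1)$, and put
$$Ru(z)=\frac{2C_1}{c_1}\sum_{k\ge k_0}2^{-k/4}\,u\big((1-2^{-k})z\big).$$
The operator $R$ preserves positive pluriharmonic functions, and
$Ru(0)\le u(0)/2$. By Harnack's theorem $u=\sum_{j\ge0}R^jv$ is
pluriharmonic. It satisfies $u\ge v$ and $Ru=u-v\le u$, and this is the
function we use. The terms of (\ref{error}) with $k<k_0$ are bounded
independently of $z$, and the others add up to at most
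$\frac{c_1}2u(z^\tau)$. Together with (\ref{main}), this gives
$$\Re G(z)\ge\tfrac{c_1}2\,v(z^\tau)-C .$$
It only remains to multiply $G$ by $2/c_1$. \qed

\section{Proof of theorems \ref{finite} and \ref{infinite}}
Let $G$ be as in proposition \ref{regular}, let $A>0$, and put
$f=e^{-AG}$. Then $f$ has no zeros in $\Bbar\setminus E$, and by the chain
rule
\begin{equation}\label{chain}
|\pa^\beta f(z)|\le C_{\beta,A}\,|f(z)|\,d(z)^{-4(n+4)|\beta|}.
\end{equation}
Note also that $d(z^\tau)\le2d(z)$.

\demo{Proof of theorem \ref{finite}}
It is clear that {\bf (b)} implies {\bf (a)} and that {\bf (d)} implies
{\bf (c)}. If $I_E(\nu_j)\ge2^j$ for all $j\ge1$, then
$\nu=\sum2^{-j}\nu_j\in\M$ has $I_E(\nu)=\infty$. So {\bf (c)} implies
{\bf (d)}.

Assume {\bf (a)}. We may suppose that $E=Z(f)$, with $f\in A^\alpha$,
$\alpha<1$ and $|f|<1$. Then $|f|\lesssim d^\alpha$, and $\log(1/|f|)$ is
positive and pluriharmonic in $B$. Thus (\ref{fatou}) gives {\bf (d)}.

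Assume {\bf (d)}. Lemma \ref{majorant}, with $\omega(t)=\log^+(1/t)$, gives
$v$ such that $2v+\log4\ge\log(1/d)$. This is {\bf (e)}.

Finally, let $v>0$ be a pluriharmonic majorant of $\log(1/d)$. Proposition
\ref{regular} gives $|e^{-G}|\lesssim d$. Given $m$, take $A>4(n+4)m$. By
(\ref{chain}), the derivatives of $f=e^{-AG}$ of order at most $m$ tend to
zero at $E$. Hence $f\in A^m$ and $Z(f)=E$. \qed

The difficult implication in theorem \ref{infinite} is
{\bf (a)}$\Rightarrow${\bf (d)}, because $f$ may vanish to finite order at
points of $E$. The following proposition says that the points near $E$ at
which $f$ is not very small have small measure.

\begin{proposition}\label{small}
Let $f\in A^\infty$, with $|f|<1$ and $Z(f)=E\subset S$. For an integer
$N\ge1$, let
$$Y_t=\{\z\in S:\,d(\z)\le t,\ |f(\z)|\ge t^N\}.$$
Then $\nu(Y_t)\le Ct^{1/10}$ for all $\nu\in\M$ and $0<t<1$, where $C$
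depends only on $f$ and $N$.
\end{proposition}

\demo{Proof}
We may assume that $t$ is small. Let $M=20n$ and $r=t^{1/M}$, and fix
$\z_0\in Y_t$. We will use lemma \ref{disk} for the family of slices
$\la\mapsto f(\la\z)$, $\z\in S$.

For the slice through $\z_0$ the hypothesis of the lemma holds at
$\la=1$, with $L=NM$. Hence $|f((1-r/4)\z_0)|\ge r^{L'}$. By lemma
\ref{harnack}, applied to $\log(1/|f|)$, there is an integer $L''$,
depending only on $n$ and $N$, such that $|f((1-r/4)\z)|\ge r^{L''}$
whenever $\z\in S$ and $|\z-\z_0|\le r$. So lemma \ref{disk} applies to
all these slices, with $L''$ in place of $L$.

Let
$$g(w)=\Big(\frac1f\sum_jz_j\pa_jf\Big)(w^t),\qquad
U=\{w\in B:\,|w-\z_0|<r/8\}.$$
By lemma \ref{harnack}, $|g(w)|\lesssim(1-|w|)^{-2}$ in $B$. For $w\in U$,
the number $y=1-|w^t|$ satisfies $\max(t,1-|w|)\le y\le r/4$, and
$|w/|w|-\z_0|\le r$. Thus lemma \ref{disk} gives
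\begin{equation}\label{g}
|g(w)|\lesssim t^{-3/4}(1-|w|)^{-1/4},\qquad\Re g(w)\le C/r\qquad(w\in U).
\end{equation}
Take $0\le\chi\le1$, with Lipschitz constant $\lesssim1/r$, equal to $1$
where $|w-\z_0|\le r/32$ and to $0$ where $|w-\z_0|\ge r/16$. For
$z\in B$,
$$P(\chi g)(z)-\chi(z)g(z)=\int_BK(z,w)\,(\chi(w)-\chi(z))\,g(w)\,dV(w).$$
On $U$ we use (\ref{g}), the bound
$|\chi(w)-\chi(z)|\lesssim r^{-1}|1-z\wbar|^{1/2}$, and (\ref{FR}) with
$b=7/4$ and $c=-1/4$. Off $U$, the integrand vanishes unless
$|z-w|\ge r/16$, and then $|1-z\wbar|\gtrsim r^2$. Therefore
$$|P(\chi g)-\chi g|\lesssim r^{-1}t^{-3/4}+r^{-2(n+3)}\lesssim t^{-4/5}
\qquad\text{in }B .$$
By this and (\ref{g}), for a suitable $C_2$ the pluriharmonic function
$$W=C_2t^{-4/5}-\Re P(\chi g)$$
satisfies $W>0$ and $W\ge-\chi\Re g$ in $B$. As $\chi(0)=0$, we also have
$W(0)\lesssim t^{-4/5}$.

Now let $\z\in Y_t$, with $|\z-\z_0|\le r/64$, and take $\xi\in E$ with
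$|\xi-\z|\le2t$. Then $\chi(\xi^t)=1$. Since $f(\xi)=0$, the last assertion
of lemma \ref{disk}, with $x=(1-t)^2$, gives $\Re g(\xi^t)\le-1/(4t)$.
Hence $W(\xi^t)\ge1/(4t)$, and by lemma \ref{harnack} $W(\z^t)\gtrsim1/t$.
As $\int W(\z^t)\,d\nu(\z)=W(0)$, we get
$$\nu\big(Y_t\cap\{|\z-\z_0|\le r/64\}\big)\lesssim t\,W(0)\lesssim t^{1/5}.$$
Finally, $Y_t$ is covered by $\lesssim r^{-2n}=t^{-1/10}$ balls of radius
$r/64$ centred at points of $Y_t$. \qed

\demo{Proof of theorem \ref{infinite}}
The functions $\nu\mapsto\int\min(\log(1/d),m)\,d\nu$ are continuous on the
compact set $\M$ and increase to $I_E$. Condition {\bf (d)} says that
$I_E$ is finite and that the convergence is uniform. So {\bf (c)} and
{\bf (d)} are equivalent, by Dini's theorem. It is clear that {\bf (b)}
implies {\bf (a)}.

Assume {\bf (a)}, with $E=Z(f)$ and $|f|<1$, and fix $N$. By theorem
\ref{finite}, $\nu(E)=0$ for all $\nu\in\M$. If $j\ge1$ and
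$2^{-j-1}<d(\z)\le2^{-j}$, then either $\z\in Y_{2^{-j}}$ or
$$\log\frac1{d(\z)}\le2j\log2\le\frac2N\log\frac1{|f(\z)|}.$$
By (\ref{fatou}) and proposition \ref{small},
$$\sup_{\nu\in\M}\int_{\{d\le2^{-m}\}}\log\frac1d\,d\nu\le
\frac2N\log\frac1{|f(0)|}+C_N\sum_{j\ge m}j\,2^{-j/10}.$$
Letting $m\to\infty$ and then $N\to\infty$, we obtain {\bf (d)}.

Assume {\bf (d)}. Choose $m_j\ge j$ so that
$\int(\log(1/d)-m_j)^+d\nu\le2^{-j}$ for all $\nu\in\M$, and let
$$\omega(t)=\sum_{j\ge1}\Big(\log\frac1t-m_j\Big)^+ .$$
Then $\int\omega(d)\,d\nu\le1$, and $\omega(t)/\log(1/t)\to\infty$ as
$t\to0$. Lemma \ref{majorant} and proposition \ref{regular} give a
function $G$ with $\Re G\ge\omega(2\sqrt{2d})-C$. Thus $f=e^{-G}$
satisfies $|f|\le C_kd^k$ for every $k$. By (\ref{chain}), all the
derivatives of $f$ tend to zero at $E$. This is {\bf (b)}. \qed

\section{Proof of theorem \ref{inside}}
We use the same correction, now applied to the logarithmic derivative of
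$f$ on the set where $f$ is not small. We may assume that $\alpha<1$ and
$|f|\le1$. By Cauchy's estimates,
$|\nabla f(w)|\lesssim(1-|w|)^{\alpha-1}$. With $\eta$ as in the proof of
proposition \ref{regular}, let
$$\kappa_t=1-\eta\big(|f|\,t^{-\alpha/2}\big),\qquad
\p_{t,j}=\kappa_t\,\frac{\pa_jf}f,\qquad
G(z)=-\int_0^1\sum_jz_j\,P\p_{t,j}(z^t)\,dt .$$
Since $\kappa_t=0$ where $|f|\le t^{\alpha/2}$, we have
$|\p_{t,j}(w)|\lesssim t^{-\alpha/2}(1-|w|)^{\alpha-1}$. By (\ref{FR}),
$|P\p_{t,j}(z^t)|\lesssim t^{\alpha/2-1}$ for $z\in\Bbar$. Hence
$G\in A(B)$, and $F=fe^G$ satisfies $|F|\approx|f|$.

\demo{Claim}
For each $\beta\ne0$ there is $N_\beta$ such that
$|\pa^\beta\log F|\lesssim|f|^{-N_\beta}$ on $B\setminus Z(f)$.

\smallskip

Assume the claim, and fix an integer $m$. If $k$ is large, the derivatives
of $F^k$ of order at most $m+1$ are bounded on $B\setminus Z(f)$, and by
continuity on $B$. So $F^k\in A^m$. As $Z(F^k)=Z(f)$, the theorem follows.

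\demo{Proof of the claim}
Fix $z\in B$ with $\de=|f(z)|>0$, and let $\tau=c\,\de^{2/\alpha}$. If the
constant $c$ is small, then for $t\le\tau$ we have $|f(z^t)|\ge\de/2$ and
$2t^{\alpha/2}\le\de/4$. Hence $\kappa_t=1$ where $|f|\ge\de/4$, and in
particular near $z^t$. For $x$ near $z$ it follows that, up to a constant,
\begin{align*}
\log F(x)=\log f(x^\tau)&-\int_\tau^1\sum_jx_j\,P\p_{t,j}(x^t)\,dt\\
&-\int_0^\tau\sum_jx_j\,(P\p_{t,j}-\p_{t,j})(x^t)\,dt .
\end{align*}
The derivatives at $z$ of the first two terms are bounded by powers of
$1/\tau$, hence of $1/\de$. For the third term it is enough to show that,
for $t\le\tau$, $a=z^t$ and any multiindex $\beta$,
\begin{equation}\label{local}
|\pa^\beta(P\p_{t,j}-\p_{t,j})(a)|\lesssim t^{-\alpha/2}\de^{-l},
\end{equation}
where $l$ is the least integer with $\alpha l/2\ge|\beta|+2$. Put
$$q=\frac1{f(a)}\sum_{i=0}^{l-1}\Big(1-\frac f{f(a)}\Big)^i,\qquad
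\psi=\p_{t,j}-q\,\pa_jf .$$
As $P$ reproduces $q\,\pa_jf$, we have $P\p_{t,j}-\p_{t,j}=P\psi-\psi$.

Where $|f|\ge\de/4$,
$$\psi=\frac{\pa_jf}f\Big(1-\frac f{f(a)}\Big)^l .$$
In particular $\pa^\beta\psi(a)=0$, because $l>|\beta|$. Where
$|f(w)|<\de/4$, we have $|w-a|^\alpha\gtrsim\de$ and
$|\kappa_t/f|+|q|\lesssim t^{-\alpha/2}$. In both cases, by
(\ref{metric}),
$$|\psi(w)|\lesssim t^{-\alpha/2}\de^{-l}\,(1-|w|)^{\alpha-1}\,
|1-a\wbar|^{\alpha l/2}.$$
Therefore
$$|\pa^\beta P\psi(a)|\lesssim t^{-\alpha/2}\de^{-l}
\int_B\frac{(1-|w|)^{1+\alpha}}{|1-a\wbar|^{n+1}}\,dV(w),$$
and the integral is bounded by (\ref{FR}). This proves (\ref{local}).
\qed

\end{document}
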